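# Identifying Individual Influencers from a Single Network Experiment under Arbitrary Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The outward spillover effect of a unit is the effect of its treatment on the outcomes of its network neighbors. Existing methods estimate averages of these effects, and they restrict interference to do so. We show that one randomized experiment on one network supports finite-sample inference about individual senders when the potential outcomes are completely unrestricted. We first give a procedure that names units whose treatment actually changed more than a given number of outcomes. It controls the false discovery rate under every form of interference, and we bound what any such procedure can achieve. We then give confidence bounds on individual outward effects that hold simultaneously over all sets of treated units. The only units exempt from these bounds are those that influence many other neighborhoods. When such units are rare, the bounds match those of an oracle who is given the unlabeled counterfactual outcomes. Finally, we determine the minimax cost of allowing arbitrary interference and show that the leading constants of our main inequality cannot be improved.

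**Keywords:** *arbitrary interference; causal inference; false discovery rate; individual effects; outward spillover effects; social networks.*

## 1 Introduction

### 1.1 Background

When units interact, the treatment of one may change the outcomes of others. Fang, Airoldi and Forastiere (2025) describe this from the side of the sender, through the outward spillover effect, and from the side of the receiver, through the inward effect. They estimate averages of both under partial interference (Hudgens and Halloran, 2008), with many clusters of bounded size. Two of their aims remain open. One is to identify influencers, which an average cannot do. The other is to move beyond partial interference, which they adopt mainly to make inference possible.

Most alternatives replace partial interference with another restriction, such as an exposure mapping (Aronow and Samii, 2017), decay with distance (Leung, 2022), or a bound on the amount of unknown interference (Sävje et al., 2021). Recent minimax theory also works within a specified interference model (Kandiros et al., 2026; Karwa and Airoldi, 2026). Methods that learn whom to treat use many clusters or repeated experiments, together with an outcome model (Zhang and Imai, 2023; Wang et al., 2026). There is a reason for this: without restrictions, the usual average effects cannot be estimated consistently (Basse and Airoldi, 2018).

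Some aggregate statements survive under weak assumptions or none. One can test sharp hypotheses of no spillover (Aronow, 2012; Athey et al., 2018), compare the experiment with a uniformity trial (Rosenbaum, 2007; Choi, 2017, 2024), or bound the number of affected receivers (Choi, 2023). These methods do not say which senders mattered. Methods for individual effects are also available, including conformal bounds (Lei and Candès, 2021), bounds on quantiles (Caughey et al., 2023) and selection with false discovery control (Jin and Candès, 2023; Duan et al., 2024). They all assume no interference.

Here we obtain statements about individual senders with no restriction on interference. The key observation is that a claim that a unit is influential can be false only if that unit has little influence. We therefore need to control errors only among such units, and their treatments can be changed without much disturbing the data. The hypothesis under test thus supplies the stability that is usually assumed.

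### 1.2 Key results

Theorem 1 gives a list of treated units, each claimed to have changed more than $L$ outcomes in the experiment that took place. Its false discovery rate is at most $q$ for every schedule of potential outcomes. The rule that forms the list may be learned from the same data. Theorem 2 limits every procedure with this guarantee, for every law of the data. It shows that, for $L=0$, our procedure is nearly optimal under local models on any network of bounded degree.

Theorem 3 is a concentration inequality for unobserved counterfactual outcomes, again valid for every schedule. It yields simultaneous bounds on individual outward effects (Corollary 1). A sender is exempt only if it affects more than $\Lambda$ other neighborhoods at some assignment within about $r$ changes of the realized one.

Theorem 4 shows that, with $n$ senders and error probability $\delta$, the smallest mean effect from which any valid method can certify an influencer is of order
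$$
\min\Big\{1,\ \frac{\log(1/\delta)}{r}+\sqrt{\frac{(\Lambda+2)\log(1/\delta)}{n}}\Big\}.
$$
Our method attains this rate. The first term does not shrink with $n$ and has no counterpart under partial interference.

## 2 Causal estimands: realized spillover effects

Consider senders $j=1,\dots,n$ who are eligible for treatment, and a finite set of receivers whose outcomes are measured. The two sets may coincide. Sender $j$ has a nonempty set $\mathcal N_j^{out}$ of out-neighbors. A *schedule* is any map from $z\in\{0,1\}^n$ to outcome vectors $Y(z)=(Y_i(z))_i$. We observe one assignment $Z$ and the vector $Y=Y(Z)$. The network defines the estimands but does not constrain the schedule.

**Assumption 1 (Known design).** One of the following holds.

1. The $Z_j$ are independent with $\mathbb P(Z_j=1)=\beta_j\in(0,1)$. We set $\rho_j=\beta_j/(1-\beta_j)$.
2. The treated set is uniform among sets of size $n_1$, where $0<n_1<n$. We set $n_0=n-n_1$ and $\rho_j=n_1/n_0$.

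Any exchangeable design reduces to the second case by conditioning on the number treated. Write $\bar\rho=\max\{1,\rho_1,\dots,\rho_n\}$. Let $z\setminus j$ denote $z$ with its $j$th entry set to zero. We call this *withdrawing* the treatment of $j$.

**Definition 1 (Realized outward spillover effect).** The score and baseline score of sender $j$ are
$$
S_j(z)=\frac1{|\mathcal N_j^{out}|}\sum_{i\in\mathcal N_j^{out}}Y_i(z),\qquad c_j(z)=S_j(z\setminus j).
$$
The realized outward spillover effect of a treated sender is $\tau_j(z)=S_j(z)-c_j(z)$.

Under independent assignment, $\mathbb E\{\tau_j(Z)\mid Z_j=1\}$ is the individual outward effect of Fang et al. (2025), with the hypothetical assignment equal to the actual one. The realized and averaged effects coincide when outcomes are additive in the treatments. Baseline scores are observed only for untreated senders.

**Definition 2 (Realized influence).** The realized influence of a treated sender is the number of outcomes that its treatment changed,
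$$
D_j(z)=\#\{i:Y_i(z)\ne Y_i(z\setminus j)\}.
$$
The count includes the sender's own outcome if that is measured.

The next example shows why untreated senders cannot simply serve as controls.

**Example 1.** Give each sender a single, private out-neighbor, and let $S_j(z)=\sum_{l\ne j}z_l \bmod 2$. Every $\tau_j$ is zero. Yet $S_j(Z)=Z_j$ for all $j$ whenever the number treated is even, so every treated sender appears to have an effect of one. This is the parity strategy of hat guessing games (Butler et al., 2008).

In Example 1 the apparent effects are spurious, but every treatment changes $n-1$ outcomes. The senders are influential in a different way, which the following definition isolates.

**Definition 3 (Contained senders and global influencers).** Fix integers $r\ge1$ and $\Lambda\ge0$, and a tolerance $\gamma\ge0$. A treated sender $j$ is *contained* at $z$ if
$$
\#\{l:|c_l(x)-c_l(x\setminus j)|>\gamma\}\le\Lambda
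$$
for every $x$ obtained from $z$ by withdrawing at most $r-1$ treatments other than that of $j$. Otherwise $j$ is a *global influencer* at $z$.

**Remark 1.** We never assume that senders are contained. All of them are contained under partial interference with at most $\Lambda+1$ senders per cluster and edges within clusters, even if the clusters are unknown. Containment is much weaker than this. It concerns only assignments near the realized one, permits effects of size $\gamma$ on every neighborhood, and does not limit how many treatments affect a receiver.

## 3 Naming influencers

In this section outcomes take finitely many values. Fix an integer $L\ge0$. For a data-dependent list $J$ of treated senders, define
$$
\mathrm{FDR}=\mathbb E\,\frac{\#\{j\in J:D_j(Z)\le L\}}{\max(|J|,1)}.
$$
Whether an entry is false depends on the realized assignment.

A *detector* $h$ is a collection of functions $h_j(z_{-j},y)\in\{0,1\}$, meant to indicate that the data look as if $j$ had an effect. It *flags* a treated sender $j$ if $h_j(z_{-j},y')=1$ for every $y'$ that differs from $y$ in at most $L$ entries. Let $R_h(z,y)$ be the number flagged, and let
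$$
U_h(z,y)=\sum_{l:\,z_l=0}\rho_l\,h_l(z_{-l},y).
$$

Choose a finite family $\mathcal H$ of detectors in advance. Let $\kappa_0>0$ bound the change in every $R_h$ and $U_h$ when one treatment is withdrawn and at most $L$ outcomes are altered. This constant is a known property of the detectors and does not involve the schedule.

For example, with binary outcomes, $h_j$ may indicate that the number of positive outcomes in $\mathcal N_j^{out}$ exceeds a covariate-based prediction by more than a threshold. If in-degrees are at most $d$, we can take $\kappa_0=\bar\rho(dL+1)$. The family may range over thresholds, prediction models and subgroups.

**Definition 4 (Selection procedure).** Fix $q\in(0,1)$ and $\eta\in[0,1]$. At the observed data, compute
$$
u_h=\min\{\eta R_h,\ qe^{-\eta}R_h-U_h-\kappa_0\}.
$$
Draw $h\in\mathcal H$ with probability $w_h\propto\exp\{\eta u_h/(4\kappa_0)\}$. If $u_h\ge0$, let $J$ be the set flagged by $h$. Otherwise let $J$ be empty.

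With one detector and $\eta=0$, the procedure reports the flagged set whenever $U_h+\kappa_0\le qR_h$.

**Theorem 1.** Under Assumption 1, the procedure has $\mathrm{FDR}\le q$ for every schedule. Moreover, if $\eta>0$, then for any data and any $\delta\in(0,1)$, with probability at least $1-\delta$ over the draw of $h$,
$$
|J|\ \ge\ \max\big\{R_h:\ h\in\mathcal H,\ U_h+\kappa_0\le(qe^{-\eta}-\eta)R_h\big\}-\frac{4\kappa_0}{\eta^2}\log\frac{|\mathcal H|}{\delta},
$$
where an empty maximum is zero.

Thus the list is almost as long as that of the best detector in hindsight at a slightly smaller level. The proof combines a leave-one-out argument, related to those for knockoffs (Barber et al., 2020), with the exponential mechanism of McSherry and Talwar (2007). Inferring influence from one's ability to guess randomized inputs also underlies privacy auditing (Steinke et al., 2023).

We next ask how long a valid list can be. Suppose the data follow a positive law $p(y\mid z)$, and define
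$$
\ell_j(z_{-j},y)=\frac{p(y\mid z_j=0,z_{-j})}{p(y\mid z_j=1,z_{-j})}.
$$

**Theorem 2.** Let $L=0$, and call a procedure valid if $\mathrm{FDR}\le q$ for every schedule.

(i) For every positive law $p$ and every valid procedure,
$$
\mathbb E_p\Big[\frac1{\max(|J|,1)}\sum_{j\in J}\frac{\ell_j}{1+\ell_j}\Big]\le q.
$$

(ii) Consider any sequence of networks with bounded degrees and $n\to\infty$, with independent treatments of fixed probability $\beta$. Suppose that under $p$ the outcomes are independent given $Z$, each with a law that depends only on the unit's own and in-neighbors' treatments. Fix $a>0$, and put $R=\sum_jZ_j1\{\ell_j\le a\}$ and $A=\sum_jZ_j\ell_j1\{\ell_j\le a\}$. Suppose that $\liminf\mathbb ER/n>0$ and $\mathbb EA/\mathbb ER\to q^*$.

- If $q>q^*$, Definition 4 with a small enough fixed $\eta>0$ gives $|J|\ge\{1-o_P(1)\}\mathbb ER$. This holds for every family that contains the detector $1\{\ell_j\le a\}$ and has $\kappa_0\log(2|\mathcal H|)=o(n)$.
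- If $q<q^*/(1+a)$, no valid procedure gives $|J|\ge\{1-o_P(1)\}\mathbb ER$.

The smallest level at which a list of this length is attainable is therefore determined within the factor $1+a$, which is close to one when strong evidence is required. The law $p$ affects only the length of our list, and validity does not depend on it. Without interference, $1-\ell_j$ is the classical lower bound on the probability of causation (Tian and Pearl, 2000).

## 4 Simultaneous inference

We now turn to the signed effects $\tau_j$ and to statements that hold with high probability. Outcomes may be real-valued. For a threshold $t$, define
$$
U(t)=\sum_{l:\,Z_l=0}\rho_l1\{S_l(Z)>t\},\qquad
V(t)=\#\{\text{contained treated } j:\ c_j(Z)>t+2r\gamma\}.
$$
The first quantity is observed. The second counts the contained senders whose scores would have been high even without their treatment.

**Theorem 3.** Let $\kappa=\bar\rho(\Lambda+2)$, and define
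$$
B_\delta(u)=\max\Big\{u+r\kappa,\ \ \delta^{-1/r}\Big(u+\frac{(r+1)\kappa}2\Big)\Big\}.
$$
Under Assumption 1, for every schedule, every $t$ and every $\delta\in(0,1)$,
$$
\mathbb P\big[V(t)>B_\delta\{U(t)\}\big]\le\delta .
$$
The same holds for arbitrary real functions $S_j(z)$, with $c_j(z)=S_j(z\setminus j)$.

If each treatment enters a fixed, small set of scores, tail bounds of a similar order follow from Gavinsky et al. (2015). Theorem 3 needs no such structure. Every score may depend on every treatment, and the set of contained senders may itself depend on $Z$.

To apply the theorem, take complete randomization and scores in $[0,1]$. Let $\mathcal T=\{0,1/n,\dots,1\}$ and $\delta'=\delta/(2n+2)$. For a set $J$ of treated senders and a real $L\ge0$, define
$$
\hat N(J,L)=\max_{t\in\mathcal T}\Big[\#\{j\in J:S_j(Z)>t+L+2r\gamma\}-B_{\delta'}\{U(t)\}\Big]_+ .
$$
We compare $\hat N$ with an oracle who is given the baseline scores of all treated senders, with their labels removed. The oracle's sharp lower bound on the number of effects above $L$ in $J$ is
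$$
N^*(J,L)=\min_\pi\#\{j\in J:S_j(Z)-c_{\pi(j)}(Z)>L\},
$$
where $\pi$ ranges over permutations of the treated senders.

**Corollary 1.** Let $\zeta=\log(1/\delta')$, suppose that $\kappa\zeta\le n_1$, and take $r=\lceil(n_1\zeta/\kappa)^{1/2}\rceil$. Write $\Delta=8(n_1\kappa\zeta)^{1/2}$, and let $G$ be the number of global influencers at $Z$. For every schedule with scores in $[0,1]$, the following hold with probability at least $1-\delta$, simultaneously for all $J$ and all $L\ge0$.

(i) At least $\hat N(J,L)$ members of $J$ have $\tau_j(Z)>L$ or are global influencers.

(ii) $\hat N(J,L)\ge N^*(J,L+4r\gamma+1/n)-2\Delta-G$.

(iii) The difference between the mean scores of treated and untreated senders is within $(\Delta+G)/n_1+2r\gamma+1/n$ of $n_1^{-1}\sum_{j:Z_j=1}\tau_j(Z)$.

Part (i) holds for any choice of $r$, and the analyst may choose $J$ and $L$ after seeing the data. Taking $J$ to be all treated senders bounds every quantile of the individual effects, with global influencers ranked at the top.

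Part (ii) shows that little is lost. With a fixed treated share, $(\Lambda+1)\log n=o(n)$, $G=o(n)$ and $r\gamma\to0$, the count falls short of the oracle's by $o(n)$, after a vanishing shift in $L$. If all baseline scores lie in an interval of length $\epsilon$, as may happen for large neighborhoods, the oracle knows each individual effect within $\epsilon$.

The oracle is a natural limit even under partial interference. Suppose each sender forms a separate cluster with its neighbors, and the pairs of potential scores are drawn independently from a finitely supported law. The data then depend on that law only through its two marginals. For $J$ equal to all treated senders, $N^*/n_1$ converges to the sharp bound of Makarov (1982) for those marginals.

**Remark 2.** Theorem 3 covers other estimands through the choice of score. The score $\sum_{i\in\mathcal N_j^{out}}Y_i/|\mathcal N_i^{in}|$, where $\mathcal N_i^{in}$ is the set of in-neighbors of $i$, gives the contribution of $j$ to the inward effect. The score $Y_j$ gives direct effects. Subtracting a covariate-based prediction from a score leaves $\tau_j$ unchanged.

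## 5 Comparison with the best attainable bounds

Consider the weakest claim one might make, that some treated sender is an influencer. Let each sender have one private out-neighbor with a binary outcome. Take $\gamma=0$ and complete randomization with $n_1=n/2$, so that $\kappa=\Lambda+2$.

A possibly randomized test $\phi(Z,Y)\in\{0,1\}$ is *valid* if, for every schedule,
$$
\mathbb P\{\phi=1,\text{ and every treated }j\text{ is contained with }\tau_j(Z)\le0\}\le\delta .
$$
We assess power in the simplest case. Call a schedule *isolated* if each $S_j$ depends only on $z_j$. Its mean effect is $n^{-1}\sum_j\{S_j(1)-S_j(0)\}$. Let $\epsilon(\phi)$ be the infimum of those $\epsilon\in[0,1]$ such that $\mathbb P(\phi=1)\ge1/2$ under every isolated schedule with mean effect above $\epsilon$.

**Theorem 4.** There are universal constants $c,C,\delta_0>0$ such that, for all even $n$, all $r\ge1$, all $0\le\Lambda<n$ and all $0<\delta\le\delta_0$,
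$$
c\,\epsilon_0\le\inf_{\phi\text{ valid}}\epsilon(\phi)\le C\epsilon_0,\qquad
\epsilon_0=\min\Big\{1,\frac{\log(1/\delta)}r+\sqrt{\frac{\kappa\log(1/\delta)}n}\Big\}.
$$
The upper bound is attained by a test based on Theorem 3.

The second term says that the effective sample size is $n/\kappa$. The first says that no sample size allows weak effects to be certified with high confidence using only assignments very close to the realized one. This is why Definition 3 has a radius, and why Theorem 1, which involves single withdrawals, controls an expected proportion.

The leading constants in Theorem 3 are also sharp. As $u\to\infty$, choosing $r\sim\{2u\log(1/\delta)/\kappa\}^{1/2}$ gives $B_\delta(u)-u\sim\{2\kappa u\log(1/\delta)\}^{1/2}$. For fixed $r$, we have $B_\delta(u)\sim\delta^{-1/r}u$.

**Proposition 1.** Take independent treatments with probability $1/2$, binary scores, $\gamma=0$ and $t=1/2$. Let $n\to\infty$.

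(a) For each $\Lambda$ there are random schedules with $U/n\to1/4$ in probability and $(V-U)/(\kappa U)^{1/2}\to N(0,1)$ in distribution.

(b) For each $r$, $\delta$ and $\lambda<\delta^{-1/(r+1)}$, there are random schedules for which $U/n$ has a positive limit and $\liminf\mathbb P(V>\lambda U)>\delta$, even with $\Lambda=0$.

By (a), the constant $2\kappa$ cannot be lowered as $\delta\to0$. By (b), the exponent $1/r$ cannot be lowered below $1/(r+1)$.

## 6 Discussion

Randomization alone is enough to establish that particular units influenced others, with an error rate that holds in finite samples. Networks, covariates and outcome models enter our procedures through the detectors and scores. They determine power, and a wrong model does not affect validity.

The results have three limits. They concern the realized effects of treated senders, so predicting effects under a different allocation requires further assumptions. The statements that need no assumption are lower bounds on influence, and the two-sided statement in Corollary 1(iii) is informative only given a bound on $G$. Finally, Theorem 2 establishes near-optimality only for $L=0$.

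Two directions for future work follow. One is to characterize the longest valid list for $L>0$ when neighborhoods overlap. The other is to find weak conditions under which units named in one experiment remain influential in a later intervention.

---

# Supplementary Material

Section A gives the two constructions behind the lower bounds. Section B contains the remaining proofs. A guarantee that holds for every schedule also holds for a random schedule independent of $Z$, and we use this without further comment.

## A Constructions

The first construction is the exponential race coupling. Its pairwise form is known (Angel and Spinka, 2019; Li and Anantharam, 2021), and its stability on whole neighborhoods is the idea behind the decompositions of Miller et al. (2013).

**Lemma 1.** Let $p(y\mid z)$ be positive on a finite set of outcome vectors. Let the $E_y$ be independent standard exponential variables, and set $Y(z)=\arg\min_yE_y/p(y\mid z)$. Then $Y(z)$ has law $p(\cdot\mid z)$. For any set $\mathcal B$ of assignments containing $z$,
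$$
\mathbb P\{Y(x)=y\text{ for all }x\in\mathcal B\mid Y(z)=y\}
=\Big[p(y\mid z)\sum_{y'}\max_{x\in\mathcal B}\frac{p(y'\mid x)}{p(y\mid x)}\Big]^{-1}.
$$

*Proof.* Write $m_{y'}$ for the maximum, so that $m_y=1$. Up to ties, $Y(x)=y$ throughout $\mathcal B$ exactly when $E_{y'}>m_{y'}E_y$ for all $y'\ne y$. Integrating over $E_y$ gives probability $1/\sum_{y'}m_{y'}$. For $\mathcal B=\{z\}$ this equals $p(y\mid z)$. Dividing gives the formula. ∎

**Lemma 2.** Give each sender a private out-neighbor, and form $k=\lfloor n/(\Lambda+1)\rfloor$ blocks of $\Lambda+1$ senders. Give each block $K$ an independent fair bit $\sigma_K$, and for $j\in K$ set
$$
S_j(z)=\Big(\sigma_K+\sum_{l\in K,\ l\ne j}z_l\Big)\bmod 2.
$$
Give any remaining senders score zero. Then every treated sender is contained and has $\tau_j=0$. The data have the same law as under the random isolated schedule in which each block has either $S_j=z_j$ throughout or $S_j=1-z_j$ throughout, according to independent fair coins.

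*Proof.* A withdrawal changes at most the $\Lambda$ other baseline scores in its block and never changes the sender's own score. Also $S_j=z_j+\chi_K\bmod2$, where $\chi_K=\sigma_K+\sum_{l\in K}z_l\bmod2$. Given $Z$, the $\chi_K$ are independent fair bits. ∎

## B Technical details

We use one property of the design. For each $r\ge1$ there is a measure $m_r$ on assignments, of total mass at most one, such that
$$
\mathbb P(Z=z)=m_r(x)\,\rho_{j_1}\cdots\rho_{j_r}\tag{1}
$$
whenever $\mathbb P(Z=z)>0$ and $x$ results from $z$ by withdrawing the treatments of distinct treated senders $j_1,\dots,j_r$.

For independent assignment, take $m_r$ to be the law of $Z$. For complete randomization with $r\le n_1$, put mass $(n_0/n_1)^r/\binom n{n_1}$ on each assignment with $n_1-r$ treated. The total is at most one because
$$
\binom n{n_1-r}\Big/\binom n{n_1}=\prod_{i=1}^r\frac{n_1-i+1}{n_0+i}\le\Big(\frac{n_1}{n_0}\Big)^r .
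$$
For $r>n_1$ there is nothing to check.

### B.1 Technical details for Section 3

*Proof of Theorem 1.* Fix the schedule and regard every statistic as a function of the assignment, evaluated at $(z,Y(z))$. Suppose that $j$ is treated at $z$ with $D_j(z)\le L$, and put $x=z\setminus j$. The data at $x$ and $z$ differ in one treatment and at most $L$ outcomes. This has three consequences for every $h$.

- If $h$ flags $j$ at $z$, then $h_j(x)=1$.
- $U_h(x)\le U_h(z)+\kappa_0$.
- $|u_h(x)-u_h(z)|\le2\kappa_0$, and hence $w_h(z)\le e^\eta w_h(x)$.

A list is reported only if $1/R_h\le qe^{-\eta}/(U_h+\kappa_0)$. Therefore
$$
\begin{aligned}
\mathrm{FDR}
&\le qe^{-\eta}\sum_z\mathbb P(Z=z)\sum_{j:\,z_j=1,\ D_j(z)\le L}\ \sum_hw_h(z)\frac{1\{h\text{ flags }j\text{ at }z\}}{U_h(z)+\kappa_0}\\
&\le q\sum_xm_1(x)\sum_hw_h(x)\sum_{j:\,x_j=0}\frac{\rho_jh_j(x)}{U_h(x)}\ \le\ q .
\end{aligned}
$$
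Here $0/0=0$. The second line uses the three consequences, identity (1), and the fact that $(x,j)$ determines $z$.

For the second claim, let $R^*$ be the maximum in the statement. If it is positive, a detector attaining it has $u_h=\eta R^*$. Put $s=(4\kappa_0/\eta)\log(|\mathcal H|/\delta)$. The detectors with $u_h<\eta R^*-s$ then have total weight at most $\delta$. Any other detector has $\eta R_h\ge u_h\ge\eta R^*-s$. If $\eta R^*-s\ge0$, its list is reported and has length at least $R^*-s/\eta$. In the remaining cases the claim is trivial. ∎

*Proof of Theorem 2.* (i) Use the random schedule of Lemma 1, under which the data have law $p$. For a treated $j$, take $\mathcal B=\{z,z\setminus j\}$ and bound the maximum of two terms by their sum. The bracket in Lemma 1 is then at most $1+1/\ell_j$, so
$$
\mathbb P\{D_j(Z)=0\mid Z,Y\}\ge\frac{\ell_j}{1+\ell_j}.
$$
The list depends only on $(Z,Y)$ and independent randomization. Conditioning on these in the definition of the false discovery rate proves (i).

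(ii) Let $h_j=1\{\ell_j\le a\}$, so that $R_h=R$. Changing measure from $p(\cdot\mid z_j=0,z_{-j})$ to $p(\cdot\mid z_j=1,z_{-j})$ gives
$$
\mathbb E\{\rho_j(1-Z_j)h_j\}=\mathbb E(Z_j\ell_jh_j).
$$
Hence $\mathbb EU_h=\mathbb EA$. Each of $R$, $A$ and $U_h$ is a sum of $n$ bounded terms with a dependency graph of bounded degree, so each has variance $O(n)$. It follows that $R/\mathbb ER\to1$, and that $A/R$ and $U_h/R$ tend to $q^*$, all in probability.

If $q>q^*$, choose $\eta>0$ with $qe^{-\eta}-\eta>q^*$. The first assertion follows from Theorem 1 with $\delta$ tending to zero slowly.

Now suppose that a valid procedure has $|J|\ge\{1-o_P(1)\}\mathbb ER$. The values $\ell_j/(1+\ell_j)$ lie in $[0,1]$. Their mean over $J$ is at least the mean of the $\min(|J|,R)$ smallest values among treated senders. That mean is within $o_P(1)$ of the mean of the $R$ smallest, which is at least $A/\{(1+a)R\}$. Part (i) and bounded convergence give $q\ge q^*/(1+a)$. ∎

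### B.2 Technical details for Section 4

*Proof of Theorem 3.* We withdraw $r$ treatments in turn and compare the number of ways forward with the number of ways back, as in the classical counting of shadows of set families.

Write $U$ and $V$ for the two statistics at an assignment $z$, and $\mathcal V$ for the set counted by $V$. Define
$$
e(z)=1\{V\ge U+r\kappa\}\prod_{i=1}^r\frac V{U+i\kappa}.
$$
By the inequality of arithmetic and geometric means, $V>B_\delta(U)$ implies $e>1/\delta$. By Markov's inequality, it suffices to show that $\mathbb Ee(Z)\le1$.

*Step 1: forward paths.* Fix $z$ with positive probability and $e(z)>0$. Put $z^0=z$ and $M_0=\emptyset$. For $i=1,\dots,r$, choose $j_i$ uniformly from
$$
F_i=\mathcal V\setminus\big(M_{i-1}\cup\{j_1,\dots,j_{i-1}\}\big),
$$
and set
$$
z^i=z^{i-1}\setminus j_i,\qquad M_i=M_{i-1}\cup\{l:|c_l(z^i)-c_l(z^{i-1})|>\gamma\}.
$$
Each $j_i$ is contained at $z$, and $z^{i-1}$ results from at most $r-1$ other withdrawals. Hence $|M_i|\le i\Lambda$.

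Let $a_i$ equal $i-1$ plus the number of members of $M_{i-1}$ that are treated at $z$. Then $|F_i|\ge V-a_i$. This is positive, since $V\ge r\kappa>(i-1)(\Lambda+1)\ge a_i$. The path is therefore well defined.

*Step 2: backward choices.* For any assignment $x$, define
$$
\mathcal C(x)=\{l:x_l=0,\ c_l(x)>t+r\gamma\},\qquad W(x)=\sum_{l\in\mathcal C(x)}\rho_l .
$$
A sender's baseline score does not depend on its own treatment, and $j_i\notin M_{i-1}$. Thus
$$
c_{j_i}(z^i)=c_{j_i}(z^{i-1})\ge c_{j_i}(z)-(i-1)\gamma>t+r\gamma,
$$
so $j_i\in\mathcal C(z^i)$.

A member $l$ of $\mathcal C(z^i)$ other than $j_1,\dots,j_i$ is untreated at $z$. Either $l\in M_i$, or $S_l(z)=c_l(z)\ge c_l(z^i)-i\gamma>t$. Consequently
$$
W(z^i)\le U+\bar\rho\big(i+\#\{l\in M_i:z_l=0\}\big).
$$
The members of $M_i$ counted here are distinct from those counted in $a_i$. Therefore $W(z^i)+a_i\le U+\bar\rho(2i+i\Lambda)=U+i\kappa$. Since $V\ge U+i\kappa$,
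$$
\frac{|F_i|}{W(z^i)}\ge\frac{V-a_i}{U+i\kappa-a_i}\ge\frac V{U+i\kappa}.\tag{2}
$$

*Step 3: double counting.* For each $z$ as in Step 1, the path probabilities $\prod_i|F_i|^{-1}$ sum to one. By (2) and then (1),
$$
\mathbb Ee(Z)\le\sum_{z,\ \text{paths}}\mathbb P(Z=z)\prod_{i=1}^r\frac1{W(z^i)}
=\sum_{z,\ \text{paths}}m_r(z^r)\prod_{i=1}^r\frac{\rho_{j_i}}{W(z^i)}.
$$
A path, including its starting point, is determined by $z^r$ and the senders $j_r,\dots,j_1$. Consider the reverse process that, at an assignment $x$, treats a sender $l\in\mathcal C(x)$ with probability $\rho_l/W(x)$, and stops if $\mathcal C(x)$ is empty. The last product is the probability that this process, started at $z^r$, retraces the path. For each $z^r$ these probabilities sum to at most one. Since $m_r$ has mass at most one, $\mathbb Ee(Z)\le1$. ∎

*Proof of Corollary 1.* Apply Theorem 3 at level $\delta'$ to the scores $S_j$ and $1-S_j$, at every threshold in $\mathcal T$. Containment is the same for both scores. We work on the event that all $2n+2$ bounds hold.

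(i) If a contained treated sender has $\tau_j\le L$ and $S_j>t+L+2r\gamma$, then $c_j>t+2r\gamma$. There are at most $B_{\delta'}\{U(t)\}$ such senders.

(ii) We have $\zeta\le r\le2(n_1\zeta/\kappa)^{1/2}$. For $0\le u\le n_1$, it follows that
$$
B_{\delta'}(u)-u\le 2n_1\zeta/r+3r\kappa\le\Delta .
$$
Here $U(t)\le n_1$. The bound for $1-S_j$ at threshold $1-t$ shows that at most $n_1-U(t)+\Delta$ contained treated senders have $c_j<t-2r\gamma$. Hence
$$
\#\{j\text{ treated}:c_j\ge t-2r\gamma\}\ge U(t)-\Delta-G\ge B_{\delta'}\{U(t)\}-2\Delta-G.\tag{3}
$$

Put $L'=L+4r\gamma+1/n$, and join $j\in J$ to a treated $l$ when $S_j-c_l\le L'$. Then $N^*(J,L')$ is $|J|$ minus the size of a maximum matching. The neighborhoods in this bipartite graph are nested, so the deficiency form of Hall's theorem gives
$$
N^*(J,L')=\max_{s\in\mathbb R}\big[\#\{j\in J:S_j>s+L'\}-\#\{j\text{ treated}:c_j>s\}\big].
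$$
The bracket is at most zero if $s<0$ or $s+L'\ge1$. Otherwise, let $t$ be the smallest point of $\mathcal T$ strictly above $s+2r\gamma$. Then $t+L+2r\gamma\le s+L'$ and $t-2r\gamma>s$. By (3), the bracket is at most $\hat N(J,L)+2\Delta+G$.

(iii) For each $t\in\mathcal T$, the share of treated senders with $c_j>t+2r\gamma$ exceeds the share of untreated senders with $S_l>t$ by at most $(\Delta+G)/n_1$. Average this over $t=0,1/n,\dots,1-1/n$, and use $v\le n^{-1}\#\{t\in\mathcal T:t<v\}\le v+1/n$ for $v\in[0,1]$. This gives
$$
\frac1{n_1}\sum_{j:Z_j=1}c_j\le\frac1{n_0}\sum_{l:Z_l=0}S_l+\frac{\Delta+G}{n_1}+2r\gamma+\frac1n .
$$
The same argument for $1-S_j$ gives the reverse bound. Substituting $\tau_j=S_j-c_j$ finishes the proof. ∎

### B.3 Technical details for Section 5

*Proof of Theorem 4.* In this proof $\zeta=\log(1/\delta)$. We take $\delta_0$ small enough that $\zeta\ge2\log4$.

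*Upper bound.* We may assume $\epsilon_0<1$. Put $r'=\min\{r,\lceil(n\zeta/\kappa)^{1/2}\rceil\}$, so that $r'\ge\zeta$. Let $T$ and $U$ be the numbers of treated and untreated senders with score one. Set $\phi=1$ when $T>B_\delta(U)$, with $B_\delta$ computed at radius $r'$.

Containment at radius $r$ implies containment at radius $r'$. If every treated sender is contained with $\tau_j\le0$, then $V(1/2)\ge T$. The test is therefore valid by Theorem 3.

We have $B_\delta(U)-U\le n\zeta/r'+3r'\kappa\le C_1n\epsilon_0$ for a universal $C_1$. Under an isolated schedule with mean effect $\epsilon$,
$$
T-U=\sum_jZ_j\{S_j(1)+S_j(0)\}-\sum_jS_j(0).
$$
This has mean $n\epsilon/2$. Its variance is at most $n$, because the $Z_j$ are negatively correlated and their coefficients lie in $[0,2]$. Since $\sqrt n\le n\epsilon_0$, Chebyshev's inequality gives power at least $1/2$ once $\epsilon>C\epsilon_0$.

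*Lower bound from $\Lambda$.* We use the standard lower tail bound for a sum $\Sigma_k$ of $k$ fair signs. For a universal $c_1>0$,
$$
\mathbb P(\Sigma_k\ge s)\ge c_1\exp\{-s^2/(c_1k)\},\qquad0\le s\le k .
$$
The random isolated schedule in Lemma 2 has mean effect $(\Lambda+1)\Sigma_k/n$. Take $s=\min\{k,(c_1k\zeta/2)^{1/2}\}$. Then $\mathbb P(\Sigma_k\ge s)\ge c_1\delta^{1/2}>2\delta$ if $\delta_0$ is small.

If $\epsilon(\phi)<(\Lambda+1)s/n$, then $\mathbb P(\phi=1)>\delta$ under this schedule. The same then holds under the parity schedule, where every treated sender is contained with zero effect. This contradicts validity. Since $k(\Lambda+1)\ge n/2$ and $\Lambda+1\ge\kappa/2$, we obtain, for a universal $c_2>0$,
$$
\epsilon(\phi)\ge c_2\min\{1,(\kappa\zeta/n)^{1/2}\}.\tag{4}
$$

*Lower bound from $r$.* Let $p(\cdot\mid z)$ make the scores independent with $\mathbb P(S_j=1)=p_{z_j}$, where $0<p_0<p_1<1$. Write $\omega=p_1(1-p_0)/\{p_0(1-p_1)\}$. Each withdrawal multiplies $p(y'\mid x)/p(y\mid x)$ by at most $\omega$.

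Apply Lemma 1 with $\mathcal B$ equal to the assignments reached from $z$ by at most $r+1$ withdrawals. The bracket is at most $\omega^{r+1}$. If the schedule is constant on $\mathcal B$, every treated sender is contained with zero effect, even for $\Lambda=0$. Hence
$$
\mathbb P\{\text{every treated sender is contained with }\tau_j=0\mid Z,Y\}\ge\omega^{-(r+1)}.\tag{5}
$$
A valid test therefore has $\mathbb P_p(\phi=1)\le\delta\omega^{r+1}$.

Take $p_1=1/2+\xi$ and $p_0=1/2-\xi$, with $\xi=\min\{1/4,\zeta/(40r)\}$. Then $\omega\le e^{9\xi}$, so
$$
\delta\omega^{r+1}\le e^{-11\zeta/20}<1/4 .
$$

The same law of the data arises from a random isolated schedule. Let the pairs $(S_j(1),S_j(0))$ independently equal $(1,0)$, $(1,1)$ and $(0,0)$ with probabilities $2\xi$, $1/2-\xi$ and $1/2-\xi$. Suppose that $\xi\ge1/n$. A median of the binomial law with parameters $n$ and $2\xi$ is at least $\lfloor2n\xi\rfloor\ge n\xi$, so the mean effect is at least $\xi$ with probability at least $1/2$. If $\epsilon(\phi)<\xi$, then $\mathbb P_p(\phi=1)\ge1/4$, a contradiction. Thus $\epsilon(\phi)\ge\xi$.

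If instead $\xi<1/n$, then (4) already gives $\epsilon(\phi)\ge c_2\xi$. Combining the two lower bounds proves the theorem. ∎

*Proof of Proposition 1.* (a) Use the parity schedule of Lemma 2, where $c_j=S_j$ and every treated sender is contained. Put $\varepsilon_j=2Z_j-1$. Within a block $K$ we have $S_j=(1+\psi_K\varepsilon_j)/2$, where $\psi_K$ is a fair sign independent of $Z$. The block contributes
$$
\sum_{j\in K}\varepsilon_jS_j=\frac12\Big\{\sum_{j\in K}\varepsilon_j+(\Lambda+1)\psi_K\Big\}
$$
to $V-U$. This has mean zero and variance $(\Lambda+1)(\Lambda+2)/4$. The block's contribution to $U$ has mean $(\Lambda+1)/4$. Blocks are independent and identically distributed, so the claim follows from the law of large numbers and the central limit theorem.

(b) Choose $p_0<p_1$ small, with $p_1/p_0>\lambda$ and $\omega<\delta^{-1/(r+1)}$. Use the schedule of Lemma 1 for this law. Then $U/n\to p_0/2$, and the number $T$ of treated senders with score one satisfies $T/n\to p_1/2$, both in probability. On the event in (5), $V=T$. Hence $\liminf\mathbb P(V>\lambda U)\ge\omega^{-(r+1)}>\delta$. ∎

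## References

Angel, O. and Spinka, Y. (2019). Pairwise optimal coupling of multiple random variables. arXiv:1903.00632.

Aronow, P. M. (2012). A general method for detecting interference between units in randomized experiments. *Sociological Methods & Research* 41.

Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. *Annals of Applied Statistics* 11.

Athey, S., Eckles, D. and Imbens, G. W. (2018). Exact p-values for network interference. *Journal of the American Statistical Association* 113.

Barber, R. F., Candès, E. J. and Samworth, R. J. (2020). Robust inference with knockoffs. *Annals of Statistics* 48.

Basse, G. W. and Airoldi, E. M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. *Sociological Methodology* 48.

Butler, S., Hajiaghayi, M. T., Kleinberg, R. D. and Leighton, T. (2008). Hat guessing games. *SIAM Journal on Discrete Mathematics* 22.

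Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. *Journal of the Royal Statistical Society B* 85.

Choi, D. (2017). Estimation of monotone treatment effects in network experiments. *Journal of the American Statistical Association* 112.

Choi, D. (2023). Estimating the prevalence of indirect effects and other spillovers. arXiv preprint.

Choi, D. (2024). New estimands for experiments with strong interference. *Journal of the American Statistical Association* 119.

Duan, B., Wasserman, L. and Ramdas, A. (2024). Interactive identification of individuals with positive treatment effect while controlling false discoveries. *Journal of Causal Inference* 12.

Fang, F., Airoldi, E. M. and Forastiere, L. (2025). Inward and outward spillover effects of one unit's treatment on network neighbors under partial interference. arXiv:2506.06615.

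Gavinsky, D., Lovett, S., Saks, M. and Srinivasan, S. (2015). A tail bound for read-k families of functions. *Random Structures & Algorithms* 47.

Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. *Journal of the American Statistical Association* 103.

Jin, Y. and Candès, E. J. (2023). Selection by prediction with conformal p-values. *Journal of Machine Learning Research* 24.

Kandiros, V., Harshaw, C. and Sävje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Lei, L. and Candès, E. J. (2021). Conformal inference of counterfactuals and individual treatment effects. *Journal of the Royal Statistical Society B* 83.

Leung, M. P. (2022). Causal inference under approximate neighborhood interference. *Econometrica* 90.

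Li, C. T. and Anantharam, V. (2021). A unified framework for one-shot achievability via the Poisson matching lemma. *IEEE Transactions on Information Theory* 67.

Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory of Probability and Its Applications* 26.

McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. *IEEE Symposium on Foundations of Computer Science*.

Miller, G. L., Peng, R. and Xu, S. C. (2013). Parallel graph decompositions using random shifts. *ACM Symposium on Parallelism in Algorithms and Architectures*.

Rosenbaum, P. R. (2007). Interference between units in randomized experiments. *Journal of the American Statistical Association* 102.

Sävje, F., Aronow, P. M. and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. *Annals of Statistics* 49.

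Steinke, T., Nasr, M. and Jagielski, M. (2023). Privacy auditing with one (1) training run. *Advances in Neural Information Processing Systems* 36.

Tian, J. and Pearl, J. (2000). Probabilities of causation: bounds and identification. *Annals of Mathematics and Artificial Intelligence* 28.

Wang, X., Bastani, H., Bastani, O. and Ren, Z. (2026). Learning to target with network interference. arXiv:2605.27794.

Zhang, Y. and Imai, K. (2023). Individualized policy evaluation and learning under clustered network interference. arXiv:2311.02467.
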